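\documentclass[10pt]{article}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\m}{\text{-}\mathrm{mod}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dv}{\underline{\dim}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\title{Ringel self-dual hereditary algebras:\\ a short proof via a derived autoequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-hereditary algebra $A$ with characteristic tilting module $T$ is Ringel self-dual precisely when an autoequivalence of its derived category takes $A$ to $T$ and $T$ to $\Hom_k(A,k)$. From this observation we obtain a short proof of a theorem of Cruz on the position of $T$ in the Auslander-Reiten quiver of a Ringel self-dual hereditary algebra. One direction holds because the autoequivalence commutes with the Auslander-Reiten translation. The other holds because powers of the translation are autoequivalences.

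The same method shows that Ringel self-dual hereditary algebras are always of finite representation type, which answers a question of Cruz. It also shortens his classification of the Dynkin diagrams that occur.
\end{abstract}

\section{Introduction}

Quasi-hereditary algebras, studied by Cline, Parshall and Scott \cite{CPS}, are finite-dimensional models for the highest weight categories of Lie theory. Ringel \cite{Ri91} attached to each of them a characteristic tilting module and proved that its endomorphism algebra, now called the Ringel dual, is again quasi-hereditary. Many Schur algebras \cite{Do} and the blocks of category $\mathcal O$ \cite{So} are their own Ringel duals.

Path algebras of acyclic quivers are the most elementary source of examples, since any total order on the vertices gives a quasi-hereditary structure \cite{DR89}. Their Ringel self-duality was investigated recently by Cruz \cite{Cr}. The purpose of this article is to give a simpler proof of his main theorem, which we now state. Here $k$ is an algebraically closed field, $D=\Hom_k(-,k)$, and $\tau$ is the Auslander-Reiten translation.

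\begin{thmintro}[Cruz; see Subsection \ref{sec:main}]\label{A}
Let $(A,\Lambda,\leq)$ be a basic connected quasi-hereditary $k$-algebra of global dimension at most one. Write $T$ for its basic characteristic tilting module, and $P(i)$, $I(i)$ $(i\in\Lambda)$ for the indecomposable projective and injective modules.
\begin{enumerate}[(1)]
\item Suppose that $A$ is Ringel self-dual and of finite representation type. Then
\[T\cong\bigoplus_{i\in\Lambda}\tau^{-p_i}P(i)\cong\bigoplus_{i\in\Lambda}\tau^{p_{\sigma^{-1}(i)}}I(i)\]
for some integers $p_i\geq0$ and some automorphism $\sigma$ of the graph underlying the quiver of $A$. The number of isomorphism classes of indecomposable $A$-modules is congruent to $|\Lambda|$ modulo $2$.
\item Suppose that $T\cong\tau^{-n}A\cong\tau^nDA$ for some $n\geq0$. Then $A$ is Ringel self-dual and of finite representation type.
\end{enumerate}
\end{thmintro}

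The proof in \cite{Cr}, the only earlier one we know of, works with an exact equivalence between the categories $\F(\Delta)$ and $\F(\nabla)$ of modules with standard and with costandard filtrations. This equivalence is defined on only part of the module category, so relating it to $\tau$ takes some effort. For (1), Cruz proves that two torsion pairs split, compares the relative Auslander-Reiten sequences and irreducible maps with the absolute ones, and shows that $T$ is a complete slice. For (2), he computes both subcategories and checks that $\tau^n$ is exact on $\F(\nabla)$.

We avoid all of these steps by using an autoequivalence $G$ of the whole derived category with
\begin{equation}\label{eq:G}
GA\cong T\qquad\text{and}\qquad GT\cong DA.
\end{equation}
Such a functor commutes with $\tau$ automatically, and this gives (1). For (2) we take $G=\tau^{-n}$. The only ingredients are Ringel's basic results on $T$ and Happel's basic results on derived categories; no result of \cite{Cr} is assumed.

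The functor $G$ is not new. Krause \cite[Section 2]{Kr} describes Ringel self-duality as a square root of Serre duality, following earlier results on strict polynomial functors and on category $\mathcal O$ \cite{MS}; see also \cite[Remark 3.3]{BB}. The action of autoequivalences on the derived Auslander-Reiten quiver is also standard, and was studied in detail by Miyachi and Yekutieli \cite{MY}. Our contribution is to apply these ideas to Theorem \ref{A}. Doing so also settles the case of infinite representation type, which is one of the open questions at the end of \cite{Cr}.

\begin{thmintro}[see Subsection \ref{sec:infinite}]\label{B}
Every connected hereditary $k$-algebra with a Ringel self-dual quasi-hereditary structure is of finite representation type.
\end{thmintro}

Thus the finiteness hypothesis in Theorem \ref{A}(1) can be dropped. Finally, by measuring how far $G$ moves the Auslander-Reiten quiver, we recover the second theorem of \cite{Cr}.

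\begin{thmintro}[Cruz; see Subsections \ref{sec:non} and \ref{sec:ex}]\label{C}
A simply laced Dynkin diagram has an orientation whose path algebra carries a Ringel self-dual quasi-hereditary structure if and only if it is $A_{4n+1}$ with $n\geq0$ or $D_{2n+2}$ with $n\geq1$.
\end{thmintro}

Section \ref{sec:prelim} recalls the classical results that we need. Section \ref{sec:rsd} constructs $G$ and proves Theorem \ref{A}. Section \ref{sec:app}, on which that proof does not depend, contains the proofs of Theorems \ref{B} and \ref{C}.

\section{Preliminaries}\label{sec:prelim}

Algebras are basic and finite-dimensional over $k$, and modules are finitely generated left modules. We identify $A\m$ with the full subcategory of the bounded derived category $\Db(A)$ given by
\begin{equation}\label{eq:heart}
A\m=\{X\in\Db(A)\colon \Hom(A,X[s])=0\text{ for all }s\neq0\}.
\end{equation}
Equivalences of derived categories are always triangle equivalences.

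\subsection{The derived category of a hereditary algebra}

Let $A$ be connected and hereditary, so that $A=kQ$ for a connected acyclic quiver $Q$ with vertex set $\Lambda$. Our convention is that an arrow $i\to j$ gives a map $P(j)\to P(i)$. By Gabriel's theorem \cite{Ga72}, $A$ is of finite representation type exactly when $Q$ is Dynkin, and then indecomposable modules are determined by their dimension vectors.

\begin{Theorem}[{Happel \cite[I.4 and I.5]{Ha}}]\label{happel}
The category $\Db(A)$ has Auslander-Reiten triangles, and its translation $\tau$ is an autoequivalence.
\begin{enumerate}[(a)]
\item The indecomposable objects are the $M[s]$ with $M$ an indecomposable module and $s\in\mathbb Z$. One has $\tau M\cong D\Tr M$ if $M$ is not projective, and $\tau P(i)\cong I(i)[-1]$.
\item If $Q$ is Dynkin, each indecomposable object is isomorphic to $\tau^{-r}P(i)$ for a unique pair $(r,i)\in\mathbb Z\times\Lambda$. The arrows of the Auslander-Reiten quiver are $\tau^{-r}P(j)\to\tau^{-r}P(i)\to\tau^{-r-1}P(j)$, for $r\in\mathbb Z$ and $i\to j$ in $Q$.
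\end{enumerate}
\end{Theorem}

We put $\nu=\tau[1]$, so that $\nu P(i)\cong I(i)$.

\begin{Lemma}\label{orbits}
\begin{enumerate}[(a)]
\item Let $M$ be an indecomposable module and $r\geq0$. Then $\tau^rM$ is a module if and only if $(D\Tr)^rM\neq0$, and in that case the two agree. The same holds for $\tau^{-r}$ and $(\Tr D)^r$.
\item Every autoequivalence of $\Db(A)$ commutes with $\tau$ on isomorphism classes of objects. If $Q$ is Dynkin, it permutes the $\tau$-orbits of the $P(i)$ by an automorphism of the underlying graph of $Q$.
\item If $Q$ is Dynkin, each $\tau$-orbit contains exactly one $P(i)$ and exactly one $I(j)$. The modules in this orbit are $P(i),\tau^{-1}P(i),\ldots,I(j)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Theorem \ref{happel}(a), $\tau$ sends $M[s]$ to $(D\Tr M)[s]$ unless $M$ is projective, in which case it lowers $s$. This and its dual give (a). An autoequivalence preserves Auslander-Reiten triangles and irreducible maps. In the Dynkin case an arrow joins the orbits of $P(i)$ and $P(j)$ exactly when $i$ and $j$ are adjacent, so (b) follows. The $P(i)$ represent each orbit once, hence so do the $\nu P(i)$, and (c) follows from (a).
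\end{proof}

From now on $\tau$ denotes the derived translation. This does not change the meaning of Theorem \ref{A}: as $T$ has $|\Lambda|$ indecomposable summands, none of the translates occurring there can vanish, and Lemma \ref{orbits}(a) applies.

\subsection{Quasi-hereditary structures and Ringel duality}

The following facts can be found in \cite{Ri91,DR92}. Let $(A,\Lambda,\leq)$ be quasi-hereditary, with simple modules $S(i)$. Among the quotients of $P(i)$ having only composition factors $S(j)$ with $j\leq i$, the largest is the standard module $\Delta(i)$. The costandard module $\nabla(i)\subseteq I(i)$ is defined dually. The characteristic tilting module is the basic module $T$ with $\add T=\F(\Delta)\cap\F(\nabla)$. It has $|\Lambda|$ indecomposable summands, and
\begin{align}
\F(\Delta)&=\{M\colon\Ext^s_A(M,T)=0\text{ for all }s>0\},\label{eq:perp}\\
\add T&=\{M\in\F(\Delta)\colon\Ext^1_A(\F(\Delta),M)=0\}.\label{eq:inj}
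\end{align}
The Ringel dual $R=\End_A(T)^{op}$ is quasi-hereditary, with standard modules $\Hom_A(T,\nabla(i))$ and characteristic tilting module $T_R=\Hom_A(T,DA)$. Since $T$ is tilting, $H=\mathbf R\Hom_A(T,-)$ is an equivalence $\Db(A)\to\Db(R)$ by \cite[III.2]{Ha}. It satisfies
\begin{equation}\label{eq:H}
HT\cong R\qquad\text{and}\qquad H(DA)\cong T_R.
\end{equation}
As in \cite{Cr}, we call $A$ \emph{Ringel self-dual} if some equivalence $R\m\to A\m$ induces a bijection between the standard modules.

\section{Ringel self-duality in the derived category}\label{sec:rsd}

\subsection{The autoequivalence associated with a self-duality}

The next lemma restates the definition of Ringel self-duality. It does not require $A$ to be hereditary.

\begin{Lemma}\label{criterion}
A quasi-hereditary algebra $A$ is Ringel self-dual if and only if $\Db(A)$ has an autoequivalence $G$ with $GA\cong T$ and $GT\cong DA$.
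\end{Lemma}
\begin{proof}
The standard modules have linearly independent dimension vectors, so they are exactly the non-zero objects of $\F(\Delta)$ that are not an extension of two non-zero objects of $\F(\Delta)$. By \eqref{eq:perp} and \eqref{eq:inj}, $\F(\Delta)$ and $T$ determine each other. Hence an equivalence $F\colon R\m\to A\m$ matches the standard modules if and only if $FT_R\cong T$.

Given such an $F$, extend it to the derived categories. Both algebras are basic, so $FR\cong A$. By \eqref{eq:H}, $G=(FH)^{-1}$ has the required properties. Conversely, given $G$, the equivalence $F=(HG)^{-1}$ sends $R$ to $A$ and $T_R$ to $T$. It restricts to an equivalence of module categories by \eqref{eq:heart}.
\end{proof}

\subsection{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{A}]
(1) The quiver of $A$ is Dynkin. Take $G$ as in Lemma \ref{criterion}. Since $G$ permutes the $\tau$-orbits, $T\cong GA$ has one indecomposable summand in each of them. Thus
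\[T\cong\bigoplus_i\tau^{-p_i}P(i),\]
and $p_i\geq0$ because $T$ is a module. As $GT\cong DA$, there is a permutation $\sigma$ of $\Lambda$ with
\[G\tau^{-p_i}P(i)\cong I(\sigma(i))\cong\nu P(\sigma(i)).\]
So $\sigma$ is the permutation of the orbits induced by $\nu^{-1}G$, and it is a graph automorphism by Lemma \ref{orbits}(b). Since $G$ commutes with $\tau$, we have $GP(i)\cong\tau^{p_i}I(\sigma(i))$. Summing over $i$ gives
\[T\cong\bigoplus_i\tau^{p_{\sigma^{-1}(i)}}I(i).\]
By Lemma \ref{orbits}(c), the modules in each orbit run from a projective, through a summand of $T$, to an injective. The first formula for $T$ shows that in total $\sum_ip_i$ modules come before the summands of $T$, and the second that $\sum_ip_i$ come after them. So there are $|\Lambda|+2\sum_ip_i$ indecomposable modules.

(2) The autoequivalence $G=\tau^{-n}$ satisfies \eqref{eq:G}, so $A$ is Ringel self-dual by Lemma \ref{criterion}. Let $M$ be an indecomposable module. Then
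\[\Hom(\tau^{2n}M,A)\cong\Hom(M,\tau^{-2n}A)\cong\Hom(M,DA)\neq0.\]
If $\tau^{2n}M$ is a module, then it is projective, because the image of a non-zero map to the hereditary algebra $A$ is projective and splits off. If it is not a module, then $\tau^rM$ is projective for some $0\leq r<2n$, by Lemma \ref{orbits}(a). In both cases $M$ is one of the finitely many objects $\tau^{-r}P(i)$ with $0\leq r\leq2n$.
\end{proof}

\section{Applications and classification}\label{sec:app}

Throughout this section $A=kQ$ for a connected acyclic quiver $Q$. The algebra $k$, of type $A_1$, is clearly Ringel self-dual, so we assume that $Q$ has at least two vertices.

\subsection{Infinite representation type}\label{sec:infinite}

Suppose that $Q$ is not Dynkin. By \cite[I.5.5]{Ha}, the objects $\tau^rP(i)$ with $r\in\mathbb Z$ and $i\in\Lambda$ form a component $\mathcal C$ of the Auslander-Reiten quiver of $\Db(A)$. Its shifts $\mathcal C[s]$ are pairwise distinct, and every other component is a shift of a regular component of $A\m$. A regular component is a tube or has the form $\mathbb ZA_\infty$ (see \cite{Ri78} and \cite[VIII.4]{ARS}), so it has infinitely many $\tau$-orbits.

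\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $Q$ is not Dynkin and that $G$ satisfies \eqref{eq:G}. The component $G\mathcal C$ has finitely many $\tau$-orbits, so $G\mathcal C=\mathcal C[s]$ for some integer $s$. Hence $G^2\mathcal C=\mathcal C[2s]$. But $G^2A\cong DA\cong\tau A[1]$ gives $G^2\mathcal C=\mathcal C[1]$. Thus $2s=1$, a contradiction.
\end{proof}

\subsection{Dynkin diagrams that do not occur}\label{sec:non}

Now let $Q$ be Dynkin. Its Coxeter number $h$ is $N+1$, $2N-2$, $12$, $18$, $30$ in types $A_N$, $D_N$, $E_6$, $E_7$, $E_8$, respectively. Since $Q$ is a tree, we can choose integers $\xi_i$ with $\xi_i=\xi_j+1$ for every arrow $i\to j$. Call $\xi_i+2r$ the \emph{height} of $\tau^{-r}P(i)$, and write $X(i,t)$ for the object of height $t$ in the orbit of $P(i)$. Every arrow of the Auslander-Reiten quiver raises the height by one. We use the classical formula \cite[6.5]{Ga80}
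\begin{equation}\label{eq:nu}
\nu X(i,t)\cong X(i^*,t+h-2).
\end{equation}
Here $*$ is the non-trivial graph automorphism in types $A_N$, $D_N$ with $N$ odd, and $E_6$, and it is the identity otherwise. We write $\dv X$ for the class of $X\in\Db(A)$ in the Grothendieck group.

\begin{Prop}\label{coxeter}
If $G$ satisfies \eqref{eq:G}, then $h=4n+2$ for some integer $n$, and $G$ raises all heights by $2n$.
\end{Prop}
\begin{proof}
The Auslander-Reiten quiver is connected and $G$ preserves its arrows, so $G$ raises all heights by the same number $d$. Adding up the heights of the summands of $G^2A\cong\nu A$ gives $2d=h-2$. So $h$ is even, which rules out $A_N$ with $N$ even. Every remaining diagram has a vertex fixed by all automorphisms, namely the middle or the trivalent one. The corresponding orbit is preserved by $G$, and heights within an orbit have the same parity. Hence $d$ is even.
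\end{proof}

This leaves $A_{4n+1}$, $D_{2n+2}$, $E_7$ and $E_8$. To exclude the last two we follow Cruz's idea of locating a simple summand of $T$, including his reduction to an arm of the diagram. A telescoping of mesh relations replaces his induction.

\begin{Prop}\label{typeE}
No quasi-hereditary structure on a path algebra of type $E_7$ or $E_8$ is Ringel self-dual.
\end{Prop}
\begin{proof}
Suppose that $G$ satisfies \eqref{eq:G}. These diagrams have no non-trivial automorphisms. So, by Proposition \ref{coxeter}, $G$ agrees with $\tau^{-n}$ on objects, where $n=4$ for $E_7$ and $n=7$ for $E_8$. If $j\in\Lambda$ is minimal, then $S(j)=\Delta(j)=\nabla(j)$ is a summand of $T$. Therefore
\begin{equation}\label{eq:middle}
\tau^nS(j)\text{ is a projective module and }\tau^{-n}S(j)\text{ is an injective module.}
\end{equation}
We show that \eqref{eq:middle} is impossible for any orientation. It implies that $j$ is neither a sink nor a source, and by duality it is unchanged when $Q$ is replaced by $Q^{op}$. We may therefore assume that exactly one arrow $j\to b_1$ starts at $j$, and that it points away from the trivalent vertex. Put $b_0=j$, and let $b_1,\ldots,b_l$ be the successive vertices from $b_1$ to the end of its arm. Then $l\leq3$ for $E_7$ and $l\leq4$ for $E_8$, so $l<n$.

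Put $t=\xi_{b_1}$ and $x(a,u)=\dv X(b_a,u)$. We have $S(j)=P(b_0)/P(b_1)$, and the Auslander-Reiten triangles starting at $X(b_a,t+a-1)$, for $a=1,\ldots,l$, give in turn
\begin{align*}
\dv S(j)&=x(0,t+1)-x(1,t)=x(1,t+2)-x(2,t+1)=\cdots\\
&=x(l-1,t+l)-x(l,t+l-1)=x(l,t+l+1).
\end{align*}
Since $|\xi_{b_l}-t|\leq l-1$, we have $X(b_l,t+l+1)=\tau^{-r}P(b_l)$ with $1\leq r\leq l<n$. This object is a module, because $\tau^{-2n}P(b_l)\cong I(b_l)$ by \eqref{eq:nu}. It has the dimension vector of $S(j)$, so it is $S(j)$. Thus $\tau^rS(j)$ is projective with $r<n$, contradicting \eqref{eq:middle}.
\end{proof}

\subsection{Examples in types $A$ and $D$}\label{sec:ex}

The examples below are those of \cite[Subsection 4.2]{Cr}. We verify both families at once, adapting the argument given there for type $D$. For $n\geq1$, let $Q$ be one of the quivers
\[
2n\to\cdots\to1\to0\leftarrow1\leftarrow\cdots\leftarrow2n,
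\qquad\qquad
2n\to\cdots\to2\to1\begin{array}{l}\nearrow\ \raisebox{1ex}{$0$}\\ \searrow\ \raisebox{-1ex}{$0$}\end{array}
\]
of types $A_{4n+1}$ and $D_{2n+2}$. Each vertex $v$ is labelled by $\xi_v$, which we call its \emph{level}. Choose a total order on the vertices in which the levels appear, from smallest vertex to largest, as
\[n,\ n-1,\ \ldots,\ 0,\ n+1,\ n+2,\ \ldots,\ 2n.\]
Like every total order, it makes $A=kQ$ quasi-hereditary \cite{DR89}.

\begin{Prop}\label{examples}
For this structure, $T\cong\tau^{-n}A\cong\tau^nDA$.
\end{Prop}
\begin{proof}
Here $h=4n+2$ and $*$ preserves levels, so $DA\cong\tau^{-2n}A$ by \eqref{eq:nu}. The indecomposable modules are therefore the $X=\tau^{-r}P(v)$ with $0\leq r\leq2n$; we say that $X$ lies in \emph{column} $r$. For $M=\tau^{-n}A\cong\tau^nDA$ we get
\begin{equation}\label{eq:ext}
\begin{aligned}
\Ext^1_A(X,M)&\cong\Ext^1_A(P(v),\tau^{r-n}A)=0&&\text{if }r\leq n,\\
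\Ext^1_A(M,X)&\cong\Ext^1_A(A,\tau^{n-r}P(v))=0&&\text{if }r\geq n.
\end{aligned}
\end{equation}

If $\xi_v>n$, then $\Delta(v)=P(v)$ and $\nabla(v)=S(v)$. If $\xi_v\leq n$, then $\Delta(v)=S(v)$, and $\nabla(v)$ is the part of $I(v)$ supported in levels at most $n$. In the latter case $\nabla(v)$ is a quotient of $\nabla(u)$ for a sink $u$, since a path from $v$ to $u$ induces a surjection $I(u)\to I(v)$.

To find the columns of these modules, apply $\tau^{-1}=\nu^{-1}[1]$ to the injective resolution $0\to S(v)\to I(v)\to\bigoplus_{w\to v}I(w)\to0$. This gives
\[\dv\tau^{-1}S(v)=\sum_{w\to v}\dv P(w)-\dv P(v).\]
For $1\leq\xi_v<2n$ it follows that $\tau^{-1}S(v)\cong S(w)$, where $w\to v$ is the only arrow ending at $v$. The simple modules of level $2n$ are injective and those of level $0$ are projective, so every $S(v)$ lies in column $\xi_v$.

Let $s_a$ be the sum of the dimension vectors of the simple modules of level $a$. For a sink $u$ the formula reads $\dv\tau^{-1}S(u)=\dv S(u')+s_1$, where $u'=u$ in type $A$ and $u'$ is the other sink in type $D$. Iterating, we obtain
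\[\dv\tau^{-n}S(u)=\dv S(u'')+s_1+\cdots+s_n=\dv\nabla(u'')\]
for a permutation $u\mapsto u''$ of the sinks. So the costandard modules of the sinks lie in column $n$.

Thus every standard module lies in a column $r\leq n$, and every costandard module is a quotient of a module in a column $r\geq n$. By \eqref{eq:ext} and the right exactness of $\Ext^1_A(M,-)$,
\[\Ext^1_A(\Delta(v),M)=0=\Ext^1_A(M,\nabla(v))\quad\text{for all }v.\]
These conditions characterise the modules in $\F(\nabla)\cap\F(\Delta)=\add T$ \cite[Theorem 1]{DR92}. Since $M$ is basic with $|\Lambda|$ indecomposable summands, $M\cong T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The condition is necessary by Lemma \ref{criterion} and Propositions \ref{coxeter} and \ref{typeE}. It is sufficient by Proposition \ref{examples} and Theorem \ref{A}(2).
\end{proof}

\subsection{Open questions}

By Theorems \ref{B} and \ref{C}, the quiver of any connected Ringel self-dual hereditary algebra is of type $A_{4n+1}$ or $D_{2n+2}$. Cruz also asks how many orientations of these diagrams admit a Ringel self-dual structure. We have not addressed that question here.

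\end{document}
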